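# A short proof of the Boubel–Juillet theorem on Markov representations of Wasserstein curves on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boubel and Juillet proved that every curve of finite energy in $\mathcal P_2(\mathbb R)$ is represented by a Markov process of minimal action, which is the only Markov limit of quantile processes made Markov at finitely many times. Their proof rests on their earlier construction of the Markov-quantile process. We give a short self-contained proof that includes the construction. A single comparison lemma gives both uniqueness and strong convergence of the transition operators. Taking the limit over all finite sets of times then gives the Markov property directly.

## 1. The theorem

### Definitions

Let $\mu=(\mu_t)_{t\in[0,1]}$ be a family of probability measures on $\mathbb R$. A *law* will always mean the law of a real process $(X_t)_{t\in[0,1]}$ with $X_t\sim\mu_t$ for every $t$. Put $\mathcal C=C([0,1],\mathbb R)$ with the uniform norm, and give $\mathcal P(\mathcal C)$ the weak topology, which is metrizable. If a process has a continuous modification, we regard its law as an element of $\mathcal P(\mathcal C)$. We abbreviate "finite-dimensional" to f.d.

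For a curve $\gamma$ in a metric space and a partition $\pi=\{0=t_0<\dots<t_k=1\}$, set
$$
\mathcal E(\gamma,\pi)=\sum_{i=1}^k\frac{d(\gamma(t_{i-1}),\gamma(t_i))^2}{t_i-t_{i-1}},
\qquad
\mathcal E(\gamma)=\sup_\pi\mathcal E(\gamma,\pi).
$$
This defines the energy of real paths and of curves in the Wasserstein space $(\mathcal P_2(\mathbb R),W_2)$. A *minimal Lagrangian representative* of $\mu$ is a law $\Gamma\in\mathcal P(\mathcal C)$ whose action $\mathcal A(\Gamma)=\int\mathcal E\,d\Gamma$ equals $\mathcal E(\mu)$.

A law is *Markov at $r$* if $(X_s)_{s\le r}$ and $(X_t)_{t\ge r}$ are conditionally independent given $X_r$. It is *Markov* if this holds for every $r$.

Let $q_t$ be the quantile function of $\mu_t$, and let $U$ be uniform on $(0,1)$. The *quantile law* $Q$ is the law of $(q_t(U))_t$. The letters $R,S$ always denote finite subsets of $(0,1)$. Cut $[0,1]$ at the points of $R$, and glue the restrictions of $Q$ to the resulting closed intervals, conditionally independently given the values at the cuts. This gives the law $Q^R$, written $\mathfrak Q_{[R]}$ in [3]. It agrees with $Q$ on each of these intervals and is Markov at every point of $R$.

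A law has *increasing kernels* if, for all $s<t$, the measure $\operatorname{Law}(X_t\mid X_s=x)$ is stochastically nondecreasing in $x$ outside a $\mu_s$-null set. The *Markov-quantile law* $\mathfrak{MQ}$ is defined in [2, Theorem A] by the following property:

> $(*)$ It is Markov, it has increasing kernels, and among all such laws it maximizes $\mathbb P(X_s\le x,\ X_t\le y)$ for all $s<t$ and all $x,y$.

In [2] the last condition is phrased as stochastic minimality of $\operatorname{Law}(X_t\mid X_s\le x)$. At most one law satisfies $(*)$, since a Markov law is determined by its two-time marginals. We do not assume that one exists.

**Theorem** (Boubel–Juillet [3, Main Theorem]). *Let $\mu$ be a curve in $\mathcal P_2(\mathbb R)$ with $\mathcal E(\mu)<\infty$. Then $\mu$ has a Markov minimal Lagrangian representative $M$ with the following properties.*

*(a) There is a nested sequence $(R_n)$ such that $Q^{R_n}\to M$ in $\mathcal P(\mathcal C)$.*

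*(b) If a Markov law $\Gamma$ is the f.d. limit of a sequence $(Q^{S_n})$, nested or not, then $\Gamma=M$. This applies in particular to limits in $\mathcal P(\mathcal C)$.*

*(c) $M$ satisfies $(*)$, that is, $M=\mathfrak{MQ}$.*

### Previous work

Without the Markov property, minimal representatives exist in $\mathbb R^d$ by Ambrosio, Gigli and Savaré [1], and in complete separable metric spaces by Lisini [6].

The difficulty is that the Markov property does not come from merely letting the mesh of $R$ tend to zero. Here is a variant of an example in [2]. Let $\tau\in(0,1)$ and $\mu_t=\frac12(\delta_{|t-\tau|}+\delta_{-|t-\tau|})$. Then $Q$ is not Markov at $\tau$, and $Q^R=Q$ whenever $\tau\notin R$.

To my knowledge, the only existing proof of the theorem is that of [3]. It adds a compactness argument to Theorems A and B of [2], where the main work is done. Theorem A constructs $\mathfrak{MQ}$ by order arguments on couplings. Theorem B then finds a single nested sequence along which all f.d. marginals converge. Its proof uses a study of the atoms of the $\mu_t$ ("essential atomic times") and a continuity lemma for concatenations of couplings with increasing kernels.

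Later work on making processes Markov concerns other settings. Ley [5] treats Gaussian processes, and Pitcho [7] treats path measures under additional regularity and invariance hypotheses.

### What is new

The contribution is the proof, which uses no result of [2] or [3]. It has two new ingredients.

1. For $R\subset S$ and nondecreasing $g$, the transition operators satisfy
$$
\|Q^R_{st}g-Q^S_{st}g\|^2\le\|Q^R_{st}g\|^2-\|Q^S_{st}g\|^2 .
$$
They therefore converge strongly, for the same reason that a reverse martingale converges in $L^2$.

2. We take the limit along the directed set of *all* finite $R$. Every time in $(0,1)$ eventually belongs to $R$, so no special times need to be identified. The nested sequence is extracted afterwards, using only the metrizability of $\mathcal P(\mathcal C)$.

These replace the separate construction of $\mathfrak{MQ}$, the study of atoms, and the continuity lemma.

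The idea of comparing couplings with increasing kernels comes from [2]. The telescoping argument in Lemma 2 is standard for stochastically monotone chains (cf. [4]). The operator description of monotonicity, with related order and convergence results for copulas, appears in [8]. Lemma 1 is classical, and Lemma 3 is the usual compactness argument, also used in [3]. We prove all three lemmas.

## 2. Transition operators

Let $H_t=L^2(\mu_t)$. For a law $\Gamma$ and $s\ne t$, define $\Gamma_{st}:H_t\to H_s$ by
$$
(\Gamma_{st}g)(X_s)=\mathbb E_\Gamma[g(X_t)\mid X_s],
\qquad\text{so that}\qquad
\langle f,\Gamma_{st}g\rangle=\mathbb E_\Gamma[f(X_s)g(X_t)].
$$
This is a contraction with adjoint $\Gamma_{ts}$. The number $\langle f,\Gamma_{st}g\rangle$ is continuous in $\Gamma$ for f.d. convergence. This is clear for bounded continuous $f,g$, and follows for all $f\in H_s$, $g\in H_t$ by density.

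Let $t_0<\dots<t_k$, and suppose that $\Gamma$ is Markov at $t_1,\dots,t_{k-1}$. Successive conditioning gives, for bounded Borel $f_i$,
$$
\mathbb E_\Gamma\prod_{i=0}^k f_i(X_{t_i})
=\big\langle f_0,\ \Gamma_{t_0t_1}\,f_1\,\Gamma_{t_1t_2}\cdots f_{k-1}\,\Gamma_{t_{k-1}t_k}\,f_k\big\rangle, \tag{1}
$$
where $f_1,\dots,f_{k-1}$ act by multiplication. In particular $\Gamma_{t_0t_k}=\Gamma_{t_0t_1}\cdots\Gamma_{t_{k-1}t_k}$.

Conversely, if (1) holds for all choices of times and all bounded continuous $f_i$, then $\Gamma$ is Markov. Indeed, (1) then identifies the distribution of each $(X_{t_0},\dots,X_{t_k})$ with that of the Markov chain with kernels $\operatorname{Law}(X_{t_i}\mid X_{t_{i-1}})$. Formula (1) also shows that a Markov law is determined by its operators.

Let $K_t\subset H_t$ be the cone of functions that are nondecreasing outside a $\mu_t$-null set. It is convex and closed (pass to an a.e. convergent subsequence), hence weakly closed. Its linear span is dense, since it contains the indicators of all intervals.

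Call $\Gamma$ *monotone* if $\Gamma_{st}K_t\subset K_s$ for all $s<t$. This is the same as having increasing kernels: in one direction integrate $g$ against the kernel, and in the other test on $g=\mathbf 1_{(y,\infty)}$ for rational $y$. Write $\Gamma\preceq\Gamma'$ if
$$
\langle f,\Gamma_{st}g\rangle\le\langle f,\Gamma'_{st}g\rangle
\qquad\text{for all }s<t,\ f\in K_s,\ g\in K_t .
$$
The preceding observations give two facts.

**(F1)** Monotonicity and the relation $\preceq$ are preserved under f.d. limits.

**(F2)** Two Markov laws with $\Gamma\preceq\Gamma'\preceq\Gamma$ are equal.

## 3. The comparison lemma

We need two classical properties of the quantile coupling. The second is the Hoeffding–Fréchet bound.

**Lemma 1.** *(i) $Q_{st}K_t\subset K_s$ for all $s\neq t$, in either order. (ii) $\Gamma\preceq Q$ for every law $\Gamma$.*

*Proof.* (i) Let $F$ be the distribution function of $\mu_s$. Given $q_s(U)=x$, the variable $U$ is uniform on the possibly degenerate interval $[F(x-),F(x)]$. So for $\mu_s$-a.e. $x$,
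$$
Q_{st}g(x)=\int_0^1 (g\circ q_t)\big((1-v)F(x-)+vF(x)\big)\,dv .
$$
This is nondecreasing in $x$ when $g\in K_t$.

(ii) Let $I,J$ be upper half-lines. Every coupling of $\mu_s$ and $\mu_t$ gives $I\times J$ mass at most $\min(\mu_s(I),\mu_t(J))$. The quantile coupling attains this bound, because one of the sets $q_s^{-1}(I)$, $q_t^{-1}(J)$ contains the other. Integrating over level sets gives $\langle f,\Gamma_{st}g\rangle\le\langle f,Q_{st}g\rangle$ for nonnegative $f\in K_s$, $g\in K_t$. Adding constants to $f$ and $g$ changes both sides equally, so the inequality holds for bounded $f\in K_s$, $g\in K_t$. Truncation gives the general case. ∎

When the marginals have second moments, the choice $f(x)=g(x)=x$ shows that the quantile coupling maximizes $\mathbb E[X_sX_t]$ among all couplings. Thus
$$
\mathbb E_Q|X_t-X_s|^2=W_2(\mu_s,\mu_t)^2. \tag{2}
$$

Given $s<t$ and $R$, list the points of $\{s,t\}\cup(R\cap(s,t))$ as $s=r_0<\dots<r_m=t$. By (1),
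$$
Q^R_{st}=Q_{r_0r_1}\cdots Q_{r_{m-1}r_m}. \tag{3}
$$
Hence every $Q^R$ is monotone, by Lemma 1(i).

**Lemma 2.** *Let $\Gamma$ be monotone, and Markov at every point of $R$. Then $\Gamma\preceq Q^R$. Moreover, for $s<t$ and $g\in K_t$,*
$$
\|Q^R_{st}g-\Gamma_{st}g\|^2\le\|Q^R_{st}g\|^2-\|\Gamma_{st}g\|^2. \tag{4}
$$

*Proof.* With $r_j$ as in (3), put $A_j=Q_{r_{j-1}r_j}$ and $B_j=\Gamma_{r_{j-1}r_j}$. Then $Q^R_{st}=A_1\cdots A_m$ and $\Gamma_{st}=B_1\cdots B_m$. For $f\in K_s$ and $g\in K_t$, telescoping gives
$$
\langle f,(Q^R_{st}-\Gamma_{st})g\rangle
=\sum_{j=1}^m\big\langle A_{j-1}^*\cdots A_1^*f,\ (A_j-B_j)\,B_{j+1}\cdots B_m\,g\big\rangle .
$$
The function $A_{j-1}^*\cdots A_1^*f$ is nondecreasing by Lemma 1(i). The function $B_{j+1}\cdots B_mg$ is nondecreasing because $\Gamma$ is monotone. By Lemma 1(ii) every term is nonnegative, so $\Gamma\preceq Q^R$.

Now put $u=Q^R_{st}g$ and $v=\Gamma_{st}g$. Since $v\in K_s$, we may take $f=v$ above. This gives
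$$
0\le 2\langle v,u-v\rangle=\|u\|^2-\|v\|^2-\|u-v\|^2,
$$
which is (4). ∎

## 4. Compactness

From now on assume $\mathcal E(\mu)<\infty$.

**Lemma 3.** *The set $\mathcal L$ of minimal Lagrangian representatives of $\mu$ is compact in $\mathcal P(\mathcal C)$ and contains every $Q^R$.*

*Proof.* By the definition of $W_2$, every law $\Gamma\in\mathcal P(\mathcal C)$ satisfies
$$
\mathcal A(\Gamma)\ge\sup_\pi\mathbb E_\Gamma\,\mathcal E(X,\pi)\ge\sup_\pi\mathcal E(\mu,\pi)=\mathcal E(\mu).
$$
So $\mathcal L$ consists of the elements of $\mathcal P(\mathcal C)$ with marginals $\mu_t$ and action at most $\mathcal E(\mu)$. On $\mathcal C$, the energy is a supremum of nonnegative continuous functions. Hence $\mathcal E$ and $\mathcal A$ are lower semicontinuous, and $\mathcal L$ is closed.

Since $|\gamma(t)-\gamma(s)|^2\le\mathcal E(\gamma)|t-s|$, the set $\{\gamma:\gamma(0)^2+\mathcal E(\gamma)\le c\}$ is compact by Arzelà–Ascoli. Every $\Gamma\in\mathcal L$ gives its complement mass at most $\big(\int x^2d\mu_0+\mathcal E(\mu)\big)/c$. By Prokhorov's theorem, $\mathcal L$ is compact.

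Now let $X$ have law $Q^R$. Put $\pi_n=R\cup\{k2^{-n}:0\le k\le 2^n\}$ and $D=\bigcup_n\pi_n$. Consecutive times of $\pi_n$ are coupled as under $Q$, so (2) gives
$$
\mathbb E\,\mathcal E(X,\pi_n)=\mathcal E(\mu,\pi_n)\le\mathcal E(\mu).
$$
By Cauchy–Schwarz, $\mathcal E(X,\pi)$ increases when $\pi$ is refined. Therefore $Z=\sup_n\mathcal E(X,\pi_n)$ bounds $\mathcal E(X,\pi)$ for every partition $\pi\subset D$, and $\mathbb EZ\le\mathcal E(\mu)$ by monotone convergence.

In particular $|X_t-X_s|^2\le Z|t-s|$ on $D$, so $X|_D$ almost surely extends to a continuous path $Y$. Approximating any partition by partitions in $D$ gives $\mathcal E(Y)\le Z$.

Finally, fix $t$. If $s\in D$ is close enough to $t$, no point of $R$ lies strictly between them, and (2) gives $\mathbb E|X_s-X_t|^2\le\mathcal E(\mu)|s-t|$. Letting $s\to t$ shows that $Y_t=X_t$ almost surely. Thus $Y$ is a continuous modification of $X$ with $\mathbb E\,\mathcal E(Y)\le\mathcal E(\mu)$, and $Q^R\in\mathcal L$. ∎

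## 5. Proof of the theorem

Order the finite subsets of $(0,1)$ by inclusion. We write $\lim_R x_R=x$ for convergence of the corresponding net: for each neighbourhood $V$ of $x$ there is an $R$ such that $x_S\in V$ for all $S\supset R$.

**Step 1: the operators converge strongly.** Fix $s<t$, $g\in K_t$ and $\varepsilon>0$. Choose $R$ with
$$
\|Q^R_{st}g\|^2<\inf_S\|Q^S_{st}g\|^2+\varepsilon^2 .
$$
If $S\supset R$, then $Q^S$ is monotone and Markov at every point of $R$. So (4) gives $\|Q^R_{st}g-Q^S_{st}g\|<\varepsilon$, and the net $(Q^R_{st}g)_R$ is Cauchy. The operators are contractions and $K_t$ has dense span. Hence
$$
T_{st}g:=\lim_R Q^R_{st}g
$$
exists in norm for every $g\in H_t$.

**Step 2: the laws converge to a Markov law.** By Lemma 3, the net $(Q^R)_R$ has a cluster point in $\mathcal L$. Let $M$ be any such point. Continuity of $\Gamma\mapsto\langle f,\Gamma_{st}g\rangle$ gives $M_{st}=T_{st}$.

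Fix $t_0<\dots<t_k$ in $[0,1]$ and bounded continuous $f_0,\dots,f_k$. Identity (1) holds for $Q^R$ as soon as $R\supset\{t_1,\dots,t_{k-1}\}$. Its left side is continuous on $\mathcal P(\mathcal C)$. Its right side converges to the same expression with the operators $M_{t_{i-1}t_i}$, because products of uniformly bounded, strongly convergent operators converge strongly. So (1) holds for $M$, and $M$ is Markov.

Thus every cluster point is a Markov law with operators $T_{st}$, and there is only one. Since $\mathcal L$ is compact,
$$
\lim_R Q^R=M\quad\text{in }\mathcal P(\mathcal C).
$$
As $M\in\mathcal L$, it is a Markov minimal Lagrangian representative. It is monotone by (F1).

**Step 3: proof of (a).** Let $\rho$ metrize $\mathcal P(\mathcal C)$. By Step 2 we can choose inductively $R_n\supset R_{n-1}$ such that $\rho(Q^S,M)<1/n$ for all $S\supset R_n$. Then $Q^{R_n}\to M$.

**Step 4: proof of (c).** Let $\Gamma$ be any monotone Markov law. Lemma 2 gives $\Gamma\preceq Q^R$ for every $R$, so by (F1),
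$$
\Gamma\preceq M. \tag{5}
$$
Taking $f=-\mathbf 1_{(-\infty,x]}$ and $g=-\mathbf 1_{(-\infty,y]}$ gives
$$
\Gamma(X_s\le x,\ X_t\le y)\le M(X_s\le x,\ X_t\le y).
$$
Since $M$ is itself monotone and Markov, it satisfies $(*)$.

**Step 5: proof of (b).** Let $\Gamma$ be a Markov f.d. limit of $(Q^{S_n})$. It is monotone by (F1), so $\Gamma\preceq M$ by (5). Conversely, Lemma 2 applied to $M$ gives $M\preceq Q^{S_n}$ for every $n$, so $M\preceq\Gamma$ by (F1). By (F2), $\Gamma=M$. ∎

**Remark.** Finite energy enters only through Lemma 3. For an arbitrary family $(\mu_t)$, the set of all laws is compact for f.d. convergence, by the theorems of Prokhorov, Tychonoff and Kolmogorov. Steps 1, 2, 4 and 5 apply with this set in place of $\mathcal L$. They show that $\mathfrak{MQ}$ exists, that it is the f.d. limit of the net $(Q^R)_R$, and that (b) holds. Step 3 uses metrizability, so we do not reprove the sequential statement [2, Theorem B] for arbitrary families. The theorem above does not need it.
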